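\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Ci}{\mathbb S}
\newcommand{\U}{\mathbb U}
\newcommand{\ten}{\operatorname{ten}}
\newcommand{\Hopf}{\operatorname{Hopf}}
\newcommand{\m}{\mathfrak m}

\title[The BMO-Teichm\"uller space]{Real-analytic sections and Banach space coordinates for the BMO-Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wei and Matsuzaki constructed a real-analytic section for the Teichm\"uller projection onto the VMO-Teichm\"uller space and left the BMO case open. We prove that the harmonic extension, the barycentric extension, and the extension by heat kernel each give a global real-analytic section for the BMO-Teichm\"uller space, and that there is no global holomorphic section. Moreover, the Hopf differential identifies the BMO-Teichm\"uller space of every Fuchsian group real-analytically with a Banach space. The results on the two conformally natural extensions also hold for the VMO-Teichm\"uller space and for the $p$-integrable Teichm\"uller spaces with $p\ge1$.
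\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on the universal Teichm\"uller space}
We equip the unit disk $\D$ with the hyperbolic metric $g=\rho^2|dz|^2$, where $\rho=2/(1-|z|^2)$. Its distance, area element and Laplacian are denoted by $d$, $dA$ and $\Delta$. The {\it universal Teichm\"uller space} $T$ consists of the quasisymmetric homeomorphisms of $\Ci=\partial\D$ modulo post-composition with M\"obius transformations. For a quasiconformal self-map $F$ of $\D$, we write $\mu_F$ for its complex dilatation and $[F]\in T$ for the class of its boundary values. The {\it Teichm\"uller projection} $\pi(\mu_F)=[F]$ maps the open unit ball $M$ of $L^\infty(\D)$ holomorphically onto $T$. A {\it section} is a right inverse of $\pi$.

In 1969, Earle \cite{E} showed that there is no global holomorphic section. On the other hand, two conformally natural real-analytic sections are known. One comes from the barycentric extension of Douady and Earle \cite{DE} in 1986. The other comes from harmonic maps, whose use for closed surfaces is due to Wolf \cite{Wo}. Let $A$ be the Banach space of holomorphic quadratic differentials $\varphi$ on $\D$ for which $|\varphi|_g=\rho^{-2}|\varphi|$ is bounded. Wan \cite{Wan} associated to each $\varphi\in A$ a quasiconformal harmonic diffeomorphism $f_\varphi$ of $(\D,g)$ with Hopf differential $\varphi$. The map
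$$
\Psi:A\to T,\qquad \Psi(\varphi)=[f_\varphi],
$$
is injective by Li and Tam \cite{LT}, a real-analytic diffeomorphism onto its image by Tam and Wan \cite{TW}, and surjective by Markovi\'c \cite{Ma2}.

\subsection{Background on the BMO-Teichm\"uller space and related spaces}
For a Banach space $X\subset L^\infty(\D)$, we set
$$
M_X=M\cap X,\qquad T_X=\pi(M_X),\qquad A_X=\{\varphi\in A\mid \rho^{-2}\varphi\in X\},
$$
and $\|\varphi\|_X=\|\rho^{-2}\varphi\|_X$. In the following cases, the Bers embedding makes $T_X$ a complex Banach manifold.

\begin{itemize}
\item $X_b$ consists of the bounded functions $u$ such that $|u|^2(1-|z|^2)^{-1}dxdy$ is a Carleson measure. Its norm is $\|u\|_\infty+\|u\|_c$, where $\|u\|_c^2$ is the Carleson norm. This gives the {\it BMO-Teichm\"uller space} $T_b$ of Astala and Zinsmeister \cite{AZ}.
\item $X_v\subset X_b$ is defined by the vanishing Carleson condition. This gives the {\it VMO-Teichm\"uller space} $T_v$ (see \cite{SW}).
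\item $X_p=L^\infty\cap L^p(dA)$, $1\le p<\infty$, gives the {\it $p$-integrable Teichm\"uller space} $T_p$ (see \cite{WM3}).
\item $X_0$ consists of the bounded functions tending to $0$ at $\Ci$. This gives the little Teichm\"uller space $T_0$, and $X_b\cap X_0$ gives the space $T_{B_0}$ of \cite{MT}.
\end{itemize}

Wei and Matsuzaki \cite[Theorem 1.1]{WM1} obtained a real-analytic section $T_v\to M_{X_v}$ from the extension by heat kernel of Fefferman, Kenig and Pipher \cite{FKP}. Their proof needs the density of bounded functions in VMO, and they recorded the case of $T_b$ as open. They later proved in \cite{WM2} that, in the model on the real line, $L(h)=\log h'$ is a real-analytic equivalence of $T_b$ with the open convex set
$$
{\rm BMO}^*_\R=\{u\in{\rm BMO}(\R)\mid u\text{ is real and }e^u\text{ is an }A_\infty\text{-weight}\}.
$$
This did not provide a section; see the survey \cite{Mat}. Matsuzaki and Tao \cite{MT} asked for a real-analytic section already for the smaller space $T_{B_0}$.

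Cui and Zinsmeister \cite{CZ} proved that the barycentric section maps $T_b$ into $X_b$ and is continuous at the origin. Wei and Zinsmeister \cite{WZ} proved its G\^ateaux differentiability there. They noted that continuity at every point would settle the contractibility of the BMO-Teichm\"uller spaces of Fuchsian groups, which was known only for the trivial group.

\subsection{Main results and plan of the paper}
We answer these questions. The precise form of each assertion is indicated in parentheses.

\begin{theorem}\label{main}
Let $X$ be one of $X_b$, $X_v$, $X_p$ $(1\le p<\infty)$, $X_0$, $X_b\cap X_0$, or any other admissible space in the sense of Section 2.
\begin{enumerate}
\item[(i)] $\Psi$ restricts to a real-analytic homeomorphism of $A_X$ onto $T_X$ with real-analytic inverse. The harmonic extension gives a real-analytic section $T_X\to M_X$ {\rm (Theorem \ref{harm})}.
\item[(ii)] The barycentric extension gives a real-analytic section $T_X\to M_X$ {\rm (Theorem \ref{bary})}.
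\item[(iii)] For $X=X_b$, the extension by heat kernel gives a real-analytic section on the whole of $T_b$ {\rm (Theorem \ref{heat})}.
\item[(iv)] There is no holomorphic section $T_X\to M_X$, and none even with values in $M$ {\rm (Theorem \ref{nohol})}.
\end{enumerate}
\end{theorem}

Thus the main theorem of \cite{WM1} extends from VMO to BMO, the section can be taken conformally natural, and ``real-analytic'' cannot be improved to ``holomorphic''.

For a Fuchsian group $\Gamma$, let $M_X(\Gamma)$ and $A_X(\Gamma)$ denote the sets of $\Gamma$-invariant Beltrami coefficients and quadratic differentials, and put $T_X(\Gamma)=\pi(M_X(\Gamma))$.

\begin{corollary}\label{cor}
For every Fuchsian group $\Gamma$, the map $\Psi$ is a real-analytic equivalence of the Banach space $A_X(\Gamma)$ with $T_X(\Gamma)$. The real-analytic map $(\tau,t)\mapsto\Psi((1-t)\Psi^{-1}(\tau))$ contracts all the spaces $T_X(\Gamma)$ simultaneously. In particular, the BMO-Teichm\"uller space of every Fuchsian group is contractible.
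\end{corollary}

Some parts of Theorem \ref{main} have predecessors outside the BMO case. The harmonic extension of a symmetric homeomorphism was treated by Markovi\'c \cite{Ma1}. Diaf, Markovi\'c and Mesbah \cite{DMM} recently proved the equality of sets $\Psi(A_{X_2})=T_2$ by an energy method; see also \cite{MY}. The barycentric section is continuous on $T_v$ by \cite{TWS}, it is studied for $T_0$ in \cite{EMS}, and its real-analyticity on $T_p$ for $p\ge2$ is stated in \cite[Remark 5.7]{WM3}.

The proofs of (i) and (ii) rest on pointwise estimates valid on all of $T$. At each base point, we dominate the variation of the extension by two hyperbolic averaging operators with a change of variables between them. The space $X$ enters only through the boundedness of these operators.

Section 2 introduces the averaging operators and the admissible spaces. Sections 3 and 4 deal with the harmonic and the barycentric extension. Section 5 treats the extension by heat kernel, and Section 6 rules out holomorphic sections. Sections 3--6 are independent of one another.

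\section{Preliminaries on averaging operators and admissible spaces}

We write $\lesssim$ for an inequality up to a constant factor. The terms ``bi-Lipschitz'' and ``harmonic'' refer to the metric $g$. A function $v\ge0$ on $\D$ is {\it slowly varying} if $v(z)\lesssim v(z')$ whenever $d(z,z')\le1$. For $a>1$ and $u\in L^\infty(\D)$, put
$$
K_au(z)=\int_\D\frac{|u(\zeta)|}{(\cosh d(z,\zeta))^a}\,dA(\zeta).
$$
The kernel is integrable, and $K_a$ is monotone, sublinear, and commutes with isometries. The function $K_au$ is bounded and smooth. It is slowly varying since $K_au(z)\le e^{ad(z,z')}K_au(z')$. Integrating over a unit ball, we have
\begin{equation}\label{sub}
v\lesssim K_av,\qquad |\psi|_g+|\nabla\psi|_g\lesssim K_a|\psi|_g
\end{equation}
for bounded slowly varying $v$ and for $\psi\in A$; the second inequality uses the Cauchy estimates.

\begin{lemma}\label{max}
Let $c>0$.
\begin{enumerate}
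\item If a bounded continuous function $q$ is $C^2$ and satisfies $\Delta q\ge cq$ on $\{q>0\}$, then $q\le0$.
\item Let $v=K_au$ with $a(a-1)\le c/2$. If a bounded continuous function $r\ge0$ is $C^2$ and satisfies $\Delta r\ge cr-v$ on $\{r>0\}$, then $r\le 2v/c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=\cosh d(\cdot,\zeta)$, a computation in polar coordinates gives
$$
\Delta k^s=s(s+1)k^s-s(s-1)k^{s-2}.
$$
Hence $\Delta k^s\le ck^s$ for small $s>0$. If $q$ is positive somewhere, then $q-\varepsilon k^s$ attains a positive maximum for small $\varepsilon>0$. Its Laplacian there is at least $c(q-\varepsilon k^s)>0$, which is impossible. This proves (1). Taking $s=-a$, we obtain $\Delta v\le a(a-1)v\le cv/2$. Then (2) follows from (1) for $q=r-2v/c$.
\end{proof}

For $\psi\in A$, let $\psi^*(z)=\overline{\psi(1/\bar z)}z^{-4}$ be its reflection to the exterior disk $\D^*$. The {\it Bers projection} sends $\mu\in M$ to the Schwarzian derivative on $\D^*$ of a quasiconformal map of the sphere with dilatation $\mu$ on $\D$ and $0$ on $\D^*$. We call a Banach space $\{0\}\ne X\subset L^\infty(\D)$ with $\|\cdot\|_\infty\le\|\cdot\|_X$ {\it admissible} if the following hold.
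\begin{itemize}
\item[(A1)] If $u$ is measurable, $|u|\le|v|$ and $v\in X$, then $u\in X$ and $\|u\|_X\le\|v\|_X$.
\item[(A2)] $K_a$ is bounded on $X$ for every $a>1$.
\item[(A3)] The Bers projection maps $M_X$ holomorphically onto an open subset of $\{\psi^*\mid\psi\in A_X\}$ and has a local holomorphic right inverse at each point of this subset.
\item[(A4)] Every $\tau\in T_X$ is $[F]$ for a bi-Lipschitz map $F$ with $\mu_F\in M_X$ such that $u\mapsto u\circ F$ is a Banach automorphism of $X$.
\end{itemize}
The complex structure of $T_X$ is the one given by (A3). By (A1), multiplication $L^\infty\times X\to X$ is bounded. By (A1) and (A2), $X$ contains all bounded functions with compact support.

\begin{proposition}
The spaces $X_b$, $X_v$, $X_p$ $(1\le p<\infty)$, $X_0$ and $X_b\cap X_0$ are admissible.
\end{proposition}

\begin{proof}
(A1) is clear. (A3) is \cite[Theorem 5.1]{SW} for $X_b$ and $X_v$, \cite[Theorem 4.1]{WM3} for $X_p$, and \cite[Theorem 5.3]{MT} for $X_b\cap X_0$. For $X_0$, see \cite{EGL}.

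For (A4), composition with any bi-Lipschitz map preserves $X_p$ and $X_0$. It also preserves $X_b$ and $X_v$ if the boundary map is strongly quasisymmetric, that is, represents a point of $T_b$; see \cite[Lemma 10]{CZ} and \cite[Remark 5.1]{SW}. The inverse map is of the same kind. For $X_p$, a bi-Lipschitz representative is given by \cite[Lemma 3.4]{WM3}. In the other cases the barycentric extension serves, by \cite{DE, CZ, TWS, EMS}.

(A2) follows from Schur's test for $X_p$ and from dominated convergence for $X_0$. For the Carleson spaces, put
$$
\omega_\zeta(z)=1-\left|\frac{z-\zeta}{1-\bar\zeta z}\right|^2 .
$$
Then $\|u\|_c^2$ is comparable to $\sup_\zeta\int|u|^2\omega_\zeta\,dA$, and the vanishing condition says that this integral tends to $0$ as $|\zeta|\to1$ (see \cite[Section VI.3]{Ga}). Since $\omega_\zeta$ is superharmonic and the kernel of $K_a$ is radial, $K_a\omega_\zeta\lesssim\omega_\zeta$. The Cauchy--Schwarz inequality and Fubini's theorem give
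$$
\int(K_au)^2\omega_\zeta\,dA\lesssim\int K_a(|u|^2)\,\omega_\zeta\,dA
=\int|u|^2K_a\omega_\zeta\,dA\lesssim\int|u|^2\omega_\zeta\,dA .
$$
This proves (A2) for $X_b$ and $X_v$, and hence for $X_b\cap X_0$.
\end{proof}

From now on, $X$ is admissible. By the Ahlfors--Weill theorem \cite[Theorem II.5.1]{Le}, the Bers projection sends $\rho^{-2}\bar\psi$ to $-\psi^*/2$ for small $\psi$. Therefore
\begin{equation}\label{AW}
A_X\ni\psi\mapsto\pi(\rho^{-2}\bar\psi)
\end{equation}
is a real-analytic chart of $T_X$ at the origin.

\begin{lemma}\label{transl}
Let $\tau=[F]\in T_X$ with $F$ as in {\rm (A4)}.
\begin{enumerate}
\item $R_F([f])=[f\circ F]$ is a biholomorphic automorphism of $T_X$.
\item If $F_0$ is a quasiconformal self-map of $\D$ with the same boundary values as $F$, and $a,b>1$, then
$\|K_a((K_bu)\circ F_0)\|_X\lesssim\|u\|_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\theta=\overline{F_z}/F_z$, we have
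$$
\mu_{f\circ F}=\frac{\mu_F+\theta\,(\mu_f\circ F)}{1+\overline{\mu_F}\,\theta\,(\mu_f\circ F)} .
$$
By (A1) and (A4), this is a holomorphic self-map of $M_X$ as a function of $\mu_f$. The same formula for $F^{-1}$ gives its inverse. It descends to $T_X$ by (A3), which proves (1).

Quasiconformal self-maps of $\D$ with the same boundary values are at bounded hyperbolic distance from each other. As $K_bu$ is slowly varying, $(K_bu)\circ F_0\lesssim(K_bu)\circ F$. Now (2) follows from (A1), (A2) and (A4).
\end{proof}

Finally, $T_X$ is connected because $M_X$ is convex. We will use this in the following form.
\begin{itemize}
\item[(C)] Suppose that $s:T_X\to L^\infty(\D)$ vanishes at the origin and that each $\tau$ has a neighborhood on which $s-s(\tau)$ takes values in $X$. Then $s(T_X)\subset X$.
\end{itemize}

\section{Real-analytic equivalence with the space of Hopf differentials (Theorem \ref{main} {\rm (i)})}

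For a smooth self-map $f$ of $\D$, let $\Hopf(f)=\rho(f)^2f_z\overline{f_{\bar z}}$, and let $\ten(f)$ be its tension field. We use the following results.
\begin{itemize}
\item (Wan \cite{Wan}.) For each $\varphi\in A$ there is a quasiconformal harmonic diffeomorphism $f=f_\varphi$ of $\D$ with $\Hopf(f)=\varphi$, unique up to post-composition with a M\"obius transformation. Every quasiconformal harmonic diffeomorphism arises in this way. The function $w=w_\varphi=\log(\rho(f)^2|f_z|^2/\rho^2)$ is non-negative and bounded, so $f$ is bi-Lipschitz.
\item (Li--Tam \cite{LT}, Markovi\'c \cite{Ma2}.) Every quasisymmetric homeomorphism of $\Ci$ extends uniquely to a quasiconformal harmonic diffeomorphism of $\D$. Thus $\Psi:A\to T$ is bijective.
\end{itemize}
The Bochner formula and the definitions give
\begin{gather}
\Delta w=2e^w-2|\varphi|_g^2e^{-w}-2,\label{boch}\\
\mu_{f}=e^{-w}\rho^{-2}\bar\varphi,\qquad f^*g=2\operatorname{Re}(\varphi\,dz^2)+(e^w+|\varphi|_g^2e^{-w})g.\label{pull}
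\end{gather}

\begin{lemma}\label{fwd}
The map $\varphi\mapsto\mu_{f_\varphi}$ is real-analytic from $A_X$ to $M_X$. Hence $\Psi:A_X\to T_X$ is real-analytic, and it is a real-analytic chart at the origin.
\end{lemma}

\begin{proof}
We first recall why $\varphi\mapsto w_\varphi$ is real-analytic from $A$ to $L^\infty$ (compare \cite{TW}). Let $C^{j,1/2}$ denote the H\"older spaces whose norms are the suprema of the norms over hyperbolic unit balls. By interior estimates, $w_\varphi\in C^{2,1/2}$. Equation \eqref{boch} is the zero set of a real-analytic map $A\times C^{2,1/2}\to C^{0,1/2}$. Its derivative in $w$ at $(\varphi,w_\varphi)$ is $\Delta-V$, where $V=2e^w+2|\varphi|_g^2e^{-w}\ge2$. This operator is injective by Lemma \ref{max}. It is surjective by solving Dirichlet problems on an exhaustion and applying the maximum principle and the Schauder estimates. Lemma \ref{max}, applied to a difference, also shows that \eqref{boch} has only one bounded solution. So the implicit function theorem gives the claim.

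By \eqref{pull} and the boundedness of multiplication $L^\infty\times X\to X$, the first assertion follows. Since $w_0=0$, the map $\Psi$ has the same derivative at $0$ as the chart \eqref{AW}.
\end{proof}

The next estimate is the main step. Its proof uses the distance between a harmonic map and an almost harmonic map, a tool familiar from \cite{SY, LT, TW}. Here we need a pointwise bound for this distance, not only a bound for its supremum.

\begin{proposition}\label{key1}
Fix $\varphi_0\in A$ and $f_0=f_{\varphi_0}$. There are $\delta>0$, $a>1$ and $C>0$ such that, for $\psi\in A$ with $\sup|\psi|_g<\delta$, the differential $\varphi=\Psi^{-1}([f_\psi\circ f_0])$ satisfies
$$
|\varphi-\varphi_0|_g\le C\,K_a\bigl((K_{3/2}|\psi|_g)\circ f_0\bigr)\qquad\text{on }\D .
$$
\end{proposition}

\begin{proof}
Put $v=K_{3/2}|\psi|_g$, so that $v\lesssim\delta$. All implied constants below are independent of $\psi$ and of the point of $\D$.

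{\it Step 1: the comparison map.} By \eqref{boch} and \eqref{sub}, $w=w_\psi$ satisfies $\Delta w\ge2w-Cv$. Lemma \ref{max} (2) gives $0\le w\lesssim v$. Then $|\Delta w|\lesssim v$, and the interior gradient estimate gives $|\nabla w|\lesssim v$, since $v$ is slowly varying. By \eqref{pull} and \eqref{sub}, the tensor $k=f_\psi^*g-g$ satisfies
$$
|k|+|\nabla k|\lesssim v .
$$
For small $\delta$, the map $f_\psi$ is therefore $2$-bi-Lipschitz. The tensor $\nabla df_\psi$ is the image under $df_\psi$ of the difference of the Levi-Civita connections of $g+k$ and $g$. Hence $|\nabla df_\psi|\lesssim v$.

The map $G=f_\psi\circ f_0$ is $\Lambda$-bi-Lipschitz with $\Lambda$ independent of $\psi$. As $f_0$ is harmonic, $\ten(G)=\operatorname{tr}\nabla df_\psi(df_0,df_0)$. Also, $\Hopf(G)-\varphi_0$ is the $(2,0)$-part of $f_0^*k$. Thus
\begin{equation}\label{tens}
|\ten(G)|+|\Hopf(G)-\varphi_0|_g\lesssim v\circ f_0 .
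\end{equation}

{\it Step 2: the distance.} Let $f$ be the quasiconformal harmonic map with the same boundary values as $G$, so that $\Hopf(f)=\varphi$. The function $r=d(f,G)$ is bounded. At a pair of points at distance $r>0$, the second variation formula gives
$$
\operatorname{Hess}d\,(Y,Y)=(y_1^2+y_2^2)\coth r-\frac{2y_1y_2}{\sinh r}\ge(y_1^2+y_2^2)\tanh\frac r2,
$$
where $y_1,y_2$ are the components of $Y=(Y_1,Y_2)$ normal to the connecting geodesic. Take $Y=(df(e_j),dG(e_j))$ for an orthonormal frame $e_1,e_2$. The two values of $y_2^2$ add up to at least $\Lambda^{-2}$. Hence
$$
\Delta r\ge\Lambda^{-2}\tanh(r/2)-|\ten(G)|\qquad\text{on }\{r>0\}.
$$
Let $c=\Lambda^{-2}\tanh(1/2)$, and take $\delta$ so small that $|\ten(G)|\le c/2$. On $\{r>1\}$ we have $\Delta r\ge c/2$. As $r$ is bounded, Lemma \ref{max} (1) applies to $r-1$ and gives $r\le1$. By the concavity of $\tanh$, we now have $\Delta r\ge cr-|\ten(G)|$ on $\{r>0\}$.

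Choose $a>1$ with $a(a-1)\le c/2$, and put $V=K_a(v\circ f_0)$. Since $f_0$ is Lipschitz, $v\circ f_0$ is slowly varying, so $v\circ f_0\lesssim V$. By \eqref{tens} and Lemma \ref{max} (2),
\begin{equation}\label{rV}
r\lesssim V .
\end{equation}

{\it Step 3: the derivatives.} Since $r\le1$ and $G$ is Lipschitz, $f$ maps each unit ball into a ball of fixed radius. Cheng's interior gradient estimate for harmonic maps into non-positively curved targets \cite{Ch} then gives $|df|\lesssim1$.

Given $z\in\D$, move $z$ and $G(z)$ to $0$ by isometries. On the hyperbolic unit ball $B$ about $0$, both $f$ and $G$ take values in a fixed compact set and have bounded Euclidean derivatives. With $\kappa=2\rho_z/\rho$, we have on $B$
$$
f_{z\bar z}+\kappa(f)f_zf_{\bar z}=0,\qquad |G_{z\bar z}+\kappa(G)G_zG_{\bar z}|\lesssim V(0).
$$
Thus $e=f-G$ satisfies $|e_{z\bar z}|\lesssim|e|+|De|+V(0)$, and $|e|\lesssim V(0)$ by \eqref{rV}. The interior $W^{2,4}$ estimate for the Laplacian, with interpolation to absorb $De$, gives $|De(0)|\lesssim V(0)$. Hence $|\Hopf(f)-\Hopf(G)|_g\lesssim V$ at the given point. Together with \eqref{tens}, this proves the proposition.
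\end{proof}

\begin{theorem}\label{harm}
$\Psi:A_X\to T_X$ is bijective, and both $\Psi$ and $\Psi^{-1}$ are real-analytic. The map $\tau\mapsto\mu_{f_\varphi}$, where $\varphi=\Psi^{-1}(\tau)$, is a real-analytic section $T_X\to M_X$.
\end{theorem}

\begin{proof}
Let $\tau=[F]\in T_X$ with $F$ as in (A4). Let $f_0$ be the harmonic extension of $F|_\Ci$, and let $\varphi_0\in A$ be its Hopf differential. By Lemmas \ref{transl} and \ref{fwd},
$$
\chi(\psi)=R_F(\Psi(\psi))=[f_\psi\circ f_0]
$$
is a real-analytic chart of $T_X$ at $\tau$, defined for small $\psi\in A_X$. Proposition \ref{key1} and Lemma \ref{transl} (2) show that $\Psi^{-1}(\chi(\psi))-\varphi_0\in A_X$ and
\begin{equation}\label{lip}
\|\Psi^{-1}(\chi(\psi))-\varphi_0\|_X\le C\|\psi\|_X .
\end{equation}
By (C), $\Psi^{-1}(T_X)\subset A_X$. So $\Psi:A_X\to T_X$ is bijective, and $\varphi_0\in A_X$.

Consider the real-analytic map $\Theta=\chi^{-1}\circ\Psi$ near $\varphi_0$, and let $\Theta'$ be its derivative at $\varphi_0$. By \eqref{lip}, $\|\varphi-\varphi_0\|_X\le C\|\Theta(\varphi)\|_X$ for $\varphi$ near $\varphi_0$. Hence $\Theta'$ is bounded below. For $\psi\in A_X$ and small real $t$, put $\varphi_t=\Psi^{-1}(\chi(t\psi))$. Then $\varphi_t-\varphi_0=O(t)$ by \eqref{lip}, and so
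$$
t\psi=\Theta(\varphi_t)=\Theta'(\varphi_t-\varphi_0)+O(t^2).
$$
Thus the range of $\Theta'$ is dense, and $\Theta'$ is an isomorphism. The inverse function theorem shows that $\Psi^{-1}$ is real-analytic at $\tau$. The last assertion follows from Lemma \ref{fwd}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $\gamma\in\Gamma$, the map $f_\varphi\circ\gamma$ is harmonic with Hopf differential $\gamma^*\varphi$. If $\Psi(\varphi)\in T_X(\Gamma)$, then $[f_\varphi\circ\gamma]=[f_\varphi]$, so $\gamma^*\varphi=\varphi$. Conversely, if $\gamma^*\varphi=\varphi$, then $f_\varphi\circ\gamma$ and $f_\varphi$ differ by a M\"obius transformation, so $\mu_{f_\varphi}$ is invariant under $\gamma$. Hence $\Psi$ maps the closed subspace $A_X(\Gamma)$ onto $T_X(\Gamma)$, and Theorem \ref{harm} gives the rest.
\end{proof}

\section{Complexification of the barycentric extension (Theorem \ref{main} {\rm (ii)})}

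Let $\langle\cdot\rangle$ denote the mean over $\zeta\in\Ci$. The barycentric extension $E(h)$ of a quasisymmetric homeomorphism $h$ is defined by
$$
E(h)(z)=w\iff\left\langle\frac{h(\zeta)-w}{1-\bar wh(\zeta)}\,\frac{1-|z|^2}{|\zeta-z|^2}\right\rangle=0 .
$$
By \cite{DE}, it is a bi-Lipschitz diffeomorphism of $\D$, and $E$ commutes with pre- and post-composition with M\"obius transformations of $\D$. The barycentric section is $s([h])=\mu_{E(h)}$.

Put $\eta=(h-w)/(1-\bar wh)$ with $w=E(h)(0)$, so that $\langle\eta\rangle=0$. The linearization of the defining equation for $E(\eta)$ at the origin is
$dw-\langle\eta^2\rangle d\bar w=\langle\eta/\zeta\rangle dz+\langle\eta\zeta\rangle d\bar z$. Since $\bar\eta=1/\eta$, this gives
\begin{equation}\label{mu0}
\mu_{E(h)}(0)=\frac{\langle\eta\zeta\rangle+\langle\eta^2\rangle\langle\zeta/\eta\rangle}{\langle\eta/\zeta\rangle+\langle\eta^2\rangle\langle1/(\eta\zeta)\rangle}.
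\end{equation}
Here $|\langle\eta^2\rangle|<1$, and the denominator equals $(1-|\langle\eta^2\rangle|^2)E(\eta)_z(0)\neq0$.

\begin{lemma}\label{functional}
Let $\mathcal H\subset C(\Ci)$ be a compact set of quasisymmetric homeomorphisms $h$ with $\langle h\rangle=0$. For some $\varepsilon>0$, there is a holomorphic function $\m$ on the $\varepsilon$-neighborhood $\mathcal N$ of $\mathcal H$ in $C(\Ci)$ with the following properties.
\begin{enumerate}
\item $\m(\gamma)=\mu_{E(\gamma)}(0)$ if $\gamma\in\mathcal N$ is a quasisymmetric homeomorphism of $\Ci$.
\item $\m(c\gamma)=\m(\gamma)$ if $\gamma,c\gamma\in\mathcal N$ and $c\in\mathbb C$ satisfies $|c-1|<1/2$.
\item $|\m(\gamma)-\m(h)|\lesssim\langle|\gamma-h|\rangle$ if $h\in\mathcal H$ and $\|\gamma-h\|_\infty<\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $w$ and $\bar w$ as independent unknowns $w$ and $w'$, and consider the system
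$$
\langle\eta\rangle=\langle1/\eta\rangle=0,\qquad\text{where }\eta=\frac{\gamma-w}{1-w'\gamma}.
$$
At $(\gamma,w,w')=(h,0,0)$ with $h\in\mathcal H$, its Jacobian in $(w,w')$ is $1-|\langle h^2\rangle|^2>0$. By the implicit function theorem and compactness, there are $r_0,\varepsilon>0$ such that for $\gamma\in\mathcal N$ the system has exactly one solution with $|w|,|w'|<r_0$. We may assume that this solution satisfies $|w|,|w'|<r_0/2$, and it is holomorphic in $\gamma$. Define $\m(\gamma)$ by the right side of \eqref{mu0}. For small $\varepsilon$, the Jacobian and the denominator are bounded away from $0$.

If $|\gamma|=1$, then $(\overline{w'},\bar w)$ is also a solution. So $w'=\bar w$, and (1) follows. Replacing $(\gamma,w,w')$ by $(c\gamma,cw,w'/c)$ multiplies $\eta$ by $c$, which leaves \eqref{mu0} unchanged. This gives (2). Finally, differentiation of the system shows that the derivatives of $w$ and $w'$ in a direction $\dot\gamma$ are means of $\dot\gamma$ times uniformly bounded functions. The same is then true of $\m$, and (3) follows by integrating along a segment.
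\end{proof}

As in \cite{WM1}, we complexify $T_X$ by prescribing independent dilatations on the two sides of $\Ci$. For $\nu$ in the open unit ball of $L^\infty(\mathbb C)$, let $G^\nu$ be the quasiconformal map with dilatation $\nu$ that fixes $0,1,\infty$. Let $\tilde\nu(z)=\overline{\nu(1/\bar z)}z^2/\bar z^2$ be the reflection of $\nu$. For $\xi\in\Ci$, put $\ell(\xi)=\log(G^\nu(\xi)/\xi)$, where the branch is continued from $0$ along $t\mapsto G^{t\nu}$.

\begin{lemma}\label{dist}
Suppose that $\|\nu\|_\infty\le1/7$ and that $|\nu|,|\tilde\nu|\le u$ on $\D$, where $u$ is bounded and slowly varying. Then
$|\ell(\xi)-\ell(\xi')|\lesssim W(\xi)+W(\xi')$ for $\xi,\xi'\in\Ci$, where
$$
W(\xi)=\int_{[0,\xi)}e^{-\frac34d(0,p)}K_{3/2}u(p)\,ds(p)
$$
and $ds$ is the hyperbolic arc length. The constant depends only on the constant of slow variation of $u$.
\end{lemma}

\begin{proof}
Write $G=G^{t\nu}$ for $0\le t\le1$. This map is $4/3$-quasiconformal. The variational formula \cite[Chapter V]{Ah} gives
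$$
\frac d{dt}\log\frac{G(\xi)}{G(\xi')}=-\frac1\pi\int_{\mathbb C}\frac{\nu\,G_z^2\,(G(\xi)-G(\xi'))}{G\,(G-G(\xi))(G-G(\xi'))}\,dxdy .
$$
Reflection turns the integral over $\D^*$ into an integral of the same form over $\D$ for $\tilde\nu$, up to sign and conjugation. Also, $|G_z|^2$ is comparable to the Jacobian $J_G$. By partial fractions, it thus suffices to prove
\begin{equation}\label{Ixi}
\int_\D\frac{u\,J_G}{|G|\,|G-G(\xi)|}\,dxdy\lesssim W(\xi)
\end{equation}
for every $4/3$-quasiconformal map $G$ fixing $0,1,\infty$.

On $\{|z|\le1/2\}$, we have $|G-G(\xi)|\gtrsim1$, and the integral of $J_G/|G|$ is bounded by a change of variables. This part contributes at most a multiple of $u(0)\lesssim W(\xi)$.

Cover the rest of $\D$ by non-overlapping Whitney squares $Q\subset\{|z|>1/4\}$, on which $|G|\gtrsim1$. Let $l=\operatorname{diam}Q$ and $b=\operatorname{dist}(Q,\xi)\gtrsim l$, both Euclidean. The map $G$ is quasisymmetric with distortion function $O(\lambda^{3/4})$ for bounded $\lambda$ (see \cite[Section 3.10]{AIM}). Thus, for $z\in Q$,
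$$
\operatorname{diam}G(Q)\lesssim(l/b)^{3/4}|G(z)-G(\xi)|,\qquad|G(z)-G(\xi)|\lesssim b^{3/4}.
$$
So $Q$ contributes at most a multiple of $(l/b)^{3/2}b^{3/4}\sup_Qu$ to \eqref{Ixi}. The radius $[0,\xi)$ contains a segment of hyperbolic length $1$ on which $1-|p|$ is comparable to $b$. For $p$ in this segment and $z\in Q$, we have $e^{-d(0,p)}\gtrsim b$ and $\cosh d(p,z)\lesssim b/l$. The hyperbolic area of $Q$ is comparable to $1$. Hence the contribution of $Q$ is at most a multiple of
$$
\int_{[0,\xi)}e^{-\frac34d(0,p)}\int_Q\frac{u(z)}{(\cosh d(p,z))^{3/2}}\,dA(z)\,ds(p).
$$
Summing over $Q$ proves \eqref{Ixi}.
\end{proof}

Fix a quasisymmetric homeomorphism $h_0$, and let $F_0=E(h_0)$ be $\Lambda$-bi-Lipschitz. For $z\in\D$, put
$$
S_z(\zeta)=\frac{\zeta+z}{1+\bar z\zeta},\qquad B_z=S_{F_0(z)}^{-1},\qquad h_z=B_z\circ h_0\circ S_z .
$$
The maps $E(h_z)=B_z\circ F_0\circ S_z$ are $\Lambda$-bi-Lipschitz and fix $0$. So the closure $\mathcal H$ of $\{h_z\}$ satisfies the hypothesis of Lemma \ref{functional}.

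Let $\nu\in L^\infty(\mathbb C)$ be continuous almost everywhere, and let $\nu^z$ be the dilatation of $G^\nu\circ B_z^{-1}$. It depends linearly on $\nu$. If $\|\nu\|_\infty$ is small, then $G^{\nu^z}$ is close to the identity on $\Ci$, uniformly in $z$. We can therefore define
$$
\sigma(\nu)(z)=\m(G^{\nu^z}\circ h_z).
$$
By the Ahlfors--Bers theorem, this is holomorphic in $\nu$ for each $z$, and it is continuous in $z$. If $\nu=\tilde\nu$, then $G^{\nu^z}\circ h_z$ equals $G^\nu\circ h_0\circ S_z$ followed by a M\"obius transformation of $\D$. Since $S_z'(0)>0$, Lemma \ref{functional} (1) gives
\begin{equation}\label{real}
\sigma(\nu)=s([G^\nu\circ h_0])\qquad(\nu=\tilde\nu).
\end{equation}

\begin{proposition}\label{key2}
Let $a=1+3/(4\Lambda)$. If $\|\nu\|_\infty$ is sufficiently small and $u$ is as in Lemma \ref{dist}, then
$$
|\sigma(\nu)-\sigma(0)|\lesssim K_a\bigl((K_{3/2}u)\circ F_0\bigr)\qquad\text{on }\D .
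$$
\end{proposition}

\begin{proof}
Fix $z$, and replace $h_0$, $\nu$, $u$ by $h_z$, $\nu^z$, $u\circ B_z^{-1}$. Since the operators $K_a$ commute with isometries, we may assume that $z=0$ and $F_0(0)=0$.

Put $\gamma=G^\nu\circ h_0=h_0\,e^{\ell\circ h_0}$ and $c=e^{-\langle\ell\circ h_0\rangle}$. The function $\ell$ is uniformly small. By Lemma \ref{functional} (2), (3) and Lemma \ref{dist},
$$
|\m(\gamma)-\m(h_0)|\lesssim\langle|c\gamma-h_0|\rangle\lesssim\bigl\langle|\ell\circ h_0-\langle\ell\circ h_0\rangle|\bigr\rangle\lesssim\langle W\circ h_0\rangle .
$$

Let $\vartheta(p)=e^{-\frac34d(0,p)}K_{3/2}u(p)$, which is slowly varying. By the Morse lemma, $F_0([0,\zeta))$ is at bounded Hausdorff distance from $[0,h_0(\zeta))$. Take points $p_n\in[0,h_0(\zeta))$ with $d(0,p_n)=n$, and points $q_n\in[0,\zeta)$ with $d(F_0(q_n),p_n)$ bounded. Each unit segment of $[0,\zeta)$ contains boundedly many $q_n$. Hence
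$$
W(h_0(\zeta))\lesssim\sum_{n\ge0}\vartheta(p_n)\lesssim\sum_{n\ge0}\vartheta(F_0(q_n))\lesssim\int_{[0,\zeta)}\vartheta\circ F_0\,ds .
$$
We average over $\zeta$ and use polar coordinates $dA=\sinh t\,dt\,d\theta$. Slow variation takes care of the range $t\le1$, and we obtain
$$
\langle W\circ h_0\rangle\lesssim\int_\D e^{-d(0,q)}\vartheta(F_0(q))\,dA(q).
$$
As $d(0,F_0(q))\ge d(0,q)/\Lambda$, the right side is at most $K_a((K_{3/2}u)\circ F_0)(0)$.
\end{proof}

\begin{theorem}\label{bary}
The barycentric section $s$ is a real-analytic map from $T_X$ to $M_X$.
\end{theorem}

\begin{proof}
Let $\tau=[F]\in T_X$ with $F$ as in (A4), and take $h_0=F|_\Ci$. Let $Z$ be the complex Banach space of all $\nu\in L^\infty(\mathbb C)$ such that $\nu=\rho^{-2}\bar\psi_1$ and $\tilde\nu=\rho^{-2}\bar\psi_2$ on $\D$ for some $\psi_1,\psi_2\in A_X$. Its norm is $\|\psi_1\|_X+\|\psi_2\|_X$. By \eqref{sub}, a fixed multiple of $u_\nu=K_{3/2}(|\psi_1|_g+|\psi_2|_g)$ is a slowly varying majorant of $|\nu|$ and $|\tilde\nu|$ on $\D$. So on a small ball of $Z$, Proposition \ref{key2} gives
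$$
|\sigma(\nu)-\sigma(0)|\le\mathcal S\nu,\qquad\text{where }\mathcal S\nu=C\,K_a\bigl((K_{3/2}u_\nu)\circ F_0\bigr).
$$
The operator $\mathcal S$ is sublinear, and it is bounded from $Z$ to $X$ by Lemma \ref{transl} (2).

On a closed complex disk $\{\nu_0+t\nu_1\mid|t|\le r\}$ in this ball, $\sigma-\sigma(0)$ is dominated by the single function $U=\mathcal S\nu_0+r\mathcal S\nu_1\in X$. By the Cauchy estimates at each point of $\D$, its $n$-th Taylor coefficient in $t$ is dominated by $r^{-n}U$. By (A1), the Taylor series converges in $X$ for $|t|<r$. Thus $\sigma-\sigma(0)$ is a bounded G\^ateaux holomorphic map into $X$, and hence it is holomorphic (see \cite{Mu}).

We restrict to $\psi_1=\psi_2=\psi$. By \eqref{real}, the map $\psi\mapsto s(R_F(\pi(\rho^{-2}\bar\psi)))-s(\tau)$ is real-analytic with values in $X$. Here $\psi$ is a real-analytic coordinate at $\tau$ by \eqref{AW} and Lemma \ref{transl} (1). Now (C) shows that $s(T_X)\subset X$, and the theorem follows.
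\end{proof}

\section{The extension by heat kernel for all $A_\infty$-weights (Theorem \ref{main} {\rm (iii)})}

In this section we work on the upper half-plane $\U$, to which $X_b$ and $T_b$ are carried by a Cayley transformation. We write $\|\cdot\|_*$ for the BMO norm, $f_I$ for the mean of $f$ on an interval $I$, and $I(x,y)=(x-y,x+y)$. Also, $\kappa_y(x)=y^{-1}\kappa(x/y)$ for a kernel $\kappa$.

Let $k(x)=\pi^{-1/2}e^{-x^2}$. For $u\in{\rm BMO}^*_\R$ and $h(x)=\int_0^xe^u$, put
$$
F_u(x+iy)=h*k_y(x)+i\,h*(k')_y(x).
$$
By \cite[Theorem 4.2]{FKP} (see also \cite[Theorem 4.1]{WM1}), $F_u$ is a quasiconformal diffeomorphism of $\U$ extending $h$, and its dilatation is in $M_{X_b}$. As computed in \cite[Section 4]{WM1},
$$
\bar\partial F_u=e^u*\alpha_y,\qquad\partial F_u=e^u*\beta_y,\qquad\operatorname{Re}\partial_xF_u=e^u*k_y,
$$
where $\alpha$ and $\beta$ are fixed polynomial multiples of $k$ and $\int\alpha=0$. For complex-valued $w$, we set $\mu_w=(e^w*\alpha_y)/(e^w*\beta_y)$.

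The following lemma is proved in \cite[Section 5]{WM1} for bounded $u_0$, using the integrability of $e^{\pm4u}$. A general $A_\infty$-weight does not have this integrability. We use a distribution estimate and a standard stopping-time argument in its place.

\begin{lemma}\label{locbd}
For every $u_0\in{\rm BMO}^*_\R$, there are $\delta,C>0$ such that $\|\mu_w\|_\infty+\|\mu_w\|_c\le C$ for all complex-valued $w$ with $\|w-u_0\|_*<\delta$.
\end{lemma}

\begin{proof}
Put $\omega=e^{u_0}$ and $v=w-u_0$. The weight $\omega$ is doubling, satisfies a reverse H\"older inequality with some exponent $q>1$, and satisfies $e^{(u_0)_I}\le\omega_I\lesssim e^{(u_0)_I}$ (see \cite[Chapter V]{St}). Fix $1<r<q$, and define $m$ by $1/r=1/q+1/m$. We have $|v_{2^nI}-v_I|\le2n\|v\|_*$ and $|e^z-1|\le|z|e^{|z|}$. For small $\delta$, the John--Nirenberg inequality therefore gives
$$
\bigl((|e^{v-v_I}-1|^m)_{2^nI}\bigr)^{1/m}\le C^{n+1}\|v\|_*\qquad(n\ge0).
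$$
By H\"older's inequality, with a new constant $C$,
\begin{align}
\bigl((|e^{w-v_I}-\omega|^r)_{2^nI}\bigr)^{1/r}&\le C^{n+1}\|v\|_*\,\omega_I,\label{h1}\\
\bigl((|e^{w-w_I}|^r)_{2^nI}\bigr)^{1/r}&\le C^{n+1}.\label{h2}
\end{align}

{\it The supremum norm.} Let $I=I(x,y)$. Since $|\alpha(x)|+|\beta(x)|\lesssim e^{-|x|}$, summing \eqref{h1} over dyadic annuli gives
$$
|(e^{w-v_I}-\omega)*\beta_y(x)|\lesssim\|v\|_*\,\omega_I .
$$
As $F_{u_0}$ preserves orientation,
$$
|\omega*\beta_y(x)|\ge\tfrac12|\partial_xF_{u_0}|\ge\tfrac12\,\omega*k_y(x)\gtrsim\omega_I .
$$
For small $\delta$, it follows that $|e^w*\beta_y(x)|\gtrsim|e^{v_I}|\,\omega_I\ge|e^{w_I}|$. Hence
\begin{equation}\label{h3}
|\mu_w(x,y)|\lesssim e^{-\operatorname{Re}w_{I(x,y)}}\,|e^w*\alpha_y(x)| .
\end{equation}
The right side is bounded, by \eqref{h2} and the same summation.

{\it The Carleson norm.} For a dyadic interval $J$, let
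$$
a_J=\int_{|J|/2}^{|J|}\int_J|\mu_w|^2\,\frac{dxdy}{y^2}.
$$
It suffices to show that $\sum_{J\subset I}a_J|J|\lesssim|I|$ for every dyadic interval $I$. Fix $I$. Adding a constant to $w$ does not change $\mu_w$, so we may assume $w_I=0$. Put $I'=8I$. For $x'\in I$ and $y\le|I|$, \eqref{h2} gives
$$
|(e^w1_{\R\setminus I'})*\alpha_y(x')|\lesssim\sum_{n\ge4}C^n\frac{|I|}y\exp\Bigl(-2^{n-3}\frac{|I|}y\Bigr)\lesssim\frac y{|I|}.
$$
If $x,x'\in J\subset I$ and $|J|/2<y\le|J|$, then $|x-x'|<2y$ and $I(x',y)\subset I(x,3y)\cap I'$. Thus $|w_{I(x',y)}|\le3\mathcal M(w1_{I'})(x)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. By \eqref{h3},
$$
\sum_{x\in J\subset I}a_J\lesssim\exp\bigl(6\mathcal M(w1_{I'})(x)\bigr)\bigl(\mathcal A(e^w1_{I'})(x)^2+1\bigr),
$$
where
$$
\mathcal Af(x)^2=\iint_{|x-x'|<2y}|f*\alpha_y(x')|^2\,\frac{dx'dy}{y^2}.
$$
The area integral $\mathcal A$ is bounded on $L^r$, and $\mathcal M$ is of weak type $(1,1)$ (see \cite[Chapter I]{St}). Moreover, $\|e^w1_{I'}\|_r^r\lesssim|I|$ by \eqref{h2}, and $\|w1_{I'}\|_1\lesssim|I|$. So there is $N$, independent of $I$ and $w$, such that
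\begin{equation}\label{half}
\Bigl|\Bigl\{x\in I\Bigm|\sum_{x\in J\subset I}a_J>N\Bigr\}\Bigr|\le\frac{|I|}2 .
\end{equation}

Let $I_j$ be the maximal dyadic subintervals of $I$ with $\sum_{I_j\subset J\subset I}a_J>N$. By \eqref{half}, $\sum_j|I_j|\le|I|/2$. The intervals $J$ contained in no $I_j$ contribute at most $N|I|$ to $\sum a_J|J|$. We repeat this construction in each $I_j$. The total length halves at each generation, so $\sum_{J\subset I}a_J|J|\le2N|I|$.
\end{proof}

\begin{theorem}\label{heat}
The map $u\mapsto\mu_u$ is real-analytic from ${\rm BMO}^*_\R$ to $M_{X_b}$. Its composition with $L:T_b\to{\rm BMO}^*_\R$ is a real-analytic section for the Teichm\"uller projection onto $T_b$.
\end{theorem}

\begin{proof}
Consider the ball in Lemma \ref{locbd}. By \eqref{h2}, the numerator and the denominator of $\mu_w(x,y)$ are holomorphic along complex lines in this ball for each fixed $(x,y)$, and we have seen that the denominator does not vanish. A bounded map into $X_b$ with this pointwise property is holomorphic by \cite[Lemma 6.1 and the proof of Theorem 6.2]{WM1}. Restriction to real-valued functions proves the first assertion. The second follows because $L$ is real-analytic \cite{WM2} and $F_u$ extends $h$.
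\end{proof}

\section{Non-existence of holomorphic sections (Theorem \ref{main} {\rm (iv)})}

We follow the idea of Earle \cite{E} that, by the Schwarz lemma, a holomorphic section would yield a linear projection of norm one. Our argument tests the section only on compactly supported coefficients, so it applies to every $T_X$.

\begin{theorem}\label{nohol}
There is no holomorphic map $s:T_X\to M$ such that $\pi\circ s$ is the identity.
\end{theorem}

\begin{proof}
Suppose that $s$ exists. Its value at the origin is the dilatation of a map $f$ that is the identity on $\Ci$. Right composition with $f^{-1}$ is a biholomorphic automorphism of $M$ that preserves the fibers of $\pi$. So we may assume that $s$ vanishes at the origin.

Let $P:X\to L^\infty$ be the derivative of $s\circ\pi$ at $0$. The Schwarz lemma for $t\mapsto s(\pi(t\mu/\|\mu\|_\infty))$ gives $\|P\mu\|_\infty\le\|\mu\|_\infty$. Let $A^1$ be the space of holomorphic functions in $L^1=L^1(\D,dxdy)$. The kernel of the derivative of $\pi:M\to T$ at $0$ is the annihilator $N$ of $A^1$ in $L^\infty$ (see \cite[Chapter VI]{Ah}). Hence $P\mu-\mu\in N$ for all $\mu\in X$, and $P\mu=0$ for $\mu\in X\cap N$.

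For $q\in L^1$, the functional $\mu\mapsto\int qP\mu\,dxdy$ on $C_c(\D)\subset X$ is given by a measure of total variation at most $\|q\|_1$. It vanishes on $\bar\partial\eta$ for $\eta\in C_c^\infty(\D)$, because $\bar\partial\eta\in X\cap N$. By Weyl's lemma, this measure is $\Pi q\,dxdy$ for some $\Pi q\in A^1$. The map $\Pi:L^1\to A^1$ is linear with norm at most $1$. It is the identity on $A^1$, because $P\mu-\mu\in N$.

If $0\le q\le1$, then $\Pi(1-q)=1-\Pi q$, and so
$$
\|1\|_1\le\|\Pi q\|_1+\|1-\Pi q\|_1\le\|q\|_1+\|1-q\|_1=\|1\|_1 .
$$
Thus $|\Pi q|+|1-\Pi q|=1$, which shows that $\Pi q$ is real. Being holomorphic, it is constant. Every bounded function is a linear combination of such functions $q$, so $\Pi z$ is constant. This contradicts $\Pi z=z$.
\end{proof}

\end{document}
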